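# Approximation Algorithms for Minimum Sum Edge Coloring with Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $\frac54$-approximation algorithm for minimum weighted sum edge coloring of bipartite multigraphs. The best previous ratios were $\sqrt2$ for unit weights and $1.796$ for arbitrary weights. The same algorithm achieves $\frac{19}{12}$ on simple graphs and $\frac{27}{16}$ on all multigraphs, improving the ratio $1.8298$. It groups the colors into blocks, makes one copy of each edge for each block, and selects one copy per edge by iterative relaxation. The main ingredient is a rounding lemma that meets the degree bound of the first block exactly and exceeds every other bound by at most one.

For unit weights and simple graphs of average degree $d$, we also obtain the ratio $1+O(d^{-2/3})$.

## 1 Introduction

The *minimum sum edge coloring problem* (MSEC) asks for a proper coloring of the edges of a multigraph by positive integers that minimizes the weighted sum of the colors. It is the problem of scheduling unit jobs, each of which needs two specified processors, so as to minimize total weighted completion time. The bipartite case is a variant of open shop scheduling, and it also models data transfers from senders to receivers [5, 6].

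The problem is APX-hard even for bipartite graphs with unit weights (Marx [11]). Bar-Noy et al. [1] gave a $2$-approximation algorithm. Halldórsson, Kortsarz, and Sviridenko [9] improved the ratio to $1.8298$ using a configuration LP. They also obtained $1.79568+O(\log d/d)$ for simple graphs of average degree $d$.

For bipartite graphs, the ratio $1.796$ is obtained by concatenating largest $k$-colorable subgraphs for geometrically growing $k$ [5, 8]. This method also works with weights (see [3]). Gandhi and Mestre [6] gave a $\sqrt2$-approximation algorithm for unit weights, first published in 2006. To our knowledge, neither $\sqrt2$ nor $1.8298$ has been improved since; see the accounts in [3, 13].

**Our Contribution.** We improve these ratios as follows. All three new bounds hold for arbitrary nonnegative weights and are measured against the natural LP relaxation.

| Class | Previous ratio | This paper |
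|---|---|---|
| Bipartite multigraphs | $\sqrt2$ (unit weights), $1.796$ (weights) | $5/4$ |
| Simple graphs | $1.8298$ | $19/12<1.584$ |
| Multigraphs | $1.8298$ | $27/16=1.6875$ |

We first describe the ideas that come from earlier work. Dividing time into blocks and ordering the color classes of a block by weight appears in [3, 8]. Rohwedder and Schnaars [12] used iterated rounding to assign edges to blocks in coflow scheduling, with an additive loss of two in each block. They also analyzed the best of several schedules through a convex combination of their guarantees. Their approach was extended to general graphs in [13], and Cherniavskii et al. [2] combined iterated rounding with stable matchings to improve the coflow ratios.

An additive loss of one in *every* block follows from the theorem of Király, Lau, and Singh [10] on degree-bounded matroid bases. This is not enough for our purpose. If the first block needs an extra color, then its average color is at least $\frac32$, and the analysis cannot go below that ratio.

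We remove the loss in the first block by refining the counting argument of [10]. At each vertex, either the count has a unit to spare or the tight constraints are linearly dependent. This pays for keeping the constraints of one block until the end. In a general graph, it even allows us to keep all the constraints of the matching polytope.

The second ingredient is that the time slots of an optimal LP solution have nonincreasing weights. We therefore need to bound only prefix sums of the delays, and at most four fixed divisions into blocks suffice. We do not claim that the resulting constants are optimal.

**Paper Organization.** Section 2 defines the problem and its relaxation, and Section 3 states the algorithm. Section 4 proves the rounding lemma. Sections 5 and 6 establish the approximation ratios and the running time. Section 7 treats graphs of large average degree.

We write $[k]=\{1,\dots,k\}$. For a vector $z$ and a set $S$ of coordinates, we write $z(S)=\sum_{i\in S}z(i)$.

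## 2 Problem Formulation

An instance of MSEC is a loopless multigraph $G=(V,E)$ with rational weights $w(e)\ge0$. Parallel edges are listed individually, and $m=|E|$. Let $\delta(v)$ be the set of edges at a vertex $v$, and let $\Delta(E')$ be the maximum degree of $(V,E')$ for $E'\subseteq E$.

A *coloring* is a map $\varphi\colon E\to\{1,2,\dots\}$ whose color classes are matchings. Its *cost* is $\sum_e w(e)\varphi(e)$, and the minimum cost is denoted by $\mathrm{OPT}$. We use the following classical results, whose standard proofs give polynomial-time algorithms (see [14]).

**Theorem 1** (Kőnig; Vizing; Shannon). *The edges of a loopless multigraph of maximum degree at most $D$ can be partitioned into $\lfloor 3D/2\rfloor$ matchings. If the graph is simple, then $D+1$ matchings suffice. If it is bipartite, then $D$ matchings suffice.*

Let $P(G)\subseteq[0,1]^E$ be the convex hull of the incidence vectors of matchings. Every $z\in P(G)$ satisfies $z(\delta(v))\le1$ for all $v$. Our relaxation has one vector for each time slot $t\in[m]$:

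$$
\text{minimize }\sum_{t=1}^m t\,(w\cdot x^t)\quad\text{subject to}\quad \sum_{t=1}^m x^t=\mathbf 1,\qquad x^t\in P(G)\ \ (t\in[m]). \tag{1}
$$

Let $\mathrm{LP}$ be its optimal value. Some optimal coloring uses only colors in $[m]$, so $\mathrm{LP}\le\mathrm{OPT}$. Fix an optimal solution $x$, set $x^t=0$ for $t>m$, and put $W_t=w\cdot x^t$. Then $\sum_tW_t=w(E)$ and $\sum_t tW_t=\mathrm{LP}$.

**Observation 2.** *We have $W_1\ge W_2\ge\cdots\ge0$.*

Indeed, if $W_t<W_{t+1}$, then exchanging $x^t$ and $x^{t+1}$ gives a cheaper feasible solution.

## 3 Algorithm

The algorithm has three versions, one for each class of graphs. A *block sequence* is a sequence $b=(b_1,b_2,\dots)$ of positive integers. In the versions for simple graphs and general multigraphs we require $b_1=1$. Put $s_0=0$ and $s_j=b_1+\dots+b_j$. *Block $j$* consists of the slots $s_{j-1}+1,\dots,s_j$.

Block $j$ receives a *palette* of $p_j$ consecutive colors, and the palettes follow one another starting from color $1$. We set $p_1=b_1$ and, for $j\ge2$,

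$$
p_j=\begin{cases}b_j+1&\text{for bipartite multigraphs},\\ b_j+2&\text{for simple graphs},\\ \lfloor 3(b_j+1)/2\rfloor&\text{for general multigraphs.}\end{cases}
$$

The average color of palette $j$ is
$$\mu_j=p_1+\dots+p_{j-1}+\frac{p_j+1}{2}.$$
For a slot $t$ in block $j$, we write $\mu^b(t)=\mu_j$.

Let $k$ be the least index with $s_k\ge m$. We call a partition $(E_1,\dots,E_k)$ of $E$, with empty parts allowed, *admissible* for $b$ if

$$
\Delta(E_1)\le b_1,\qquad \Delta(E_j)\le b_j+1\ \ (j\ge2),\qquad \sum_{j=1}^k\mu_j\,w(E_j)\le\sum_t\mu^b(t)W_t. \tag{2}
$$

We show in Section 5 that an admissible partition always exists. By Theorem 1, each of its parts $E_j$ splits into $p_j$ matchings, some possibly empty. In the two nonbipartite versions, $E_1$ is already a matching.

We use the following families $\mathcal B$ of block sequences. In each sequence, the last displayed entry repeats forever.

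| Class | Family $\mathcal B$ |
|---|---|
| Bipartite multigraphs | $(1,2,4,\dots)$, $(1,3,3,3,4,\dots)$, $(2,3,3,4,\dots)$, $(2,3,4,\dots)$ |
| Simple graphs | $(1,2,4,\dots)$, $(1,3,4,\dots)$ |
| Multigraphs | $(1,2,4,4,6,\dots)$, $(1,2,4,6,\dots)$, $(1,4,4,6,\dots)$ |

**Algorithm 1** (approximation algorithm for MSEC).

1. Find an optimal solution $x$ of (1).
2. For each $b\in\mathcal B$, construct a coloring $\varphi_b$ as follows.
   - Find an admissible partition $(E_1,\dots,E_k)$ for $b$.
   - Split each $E_j$ into $p_j$ matchings.
   - Give these matchings the colors of palette $j$, with heavier matchings receiving smaller colors.
3. Return the cheapest of the colorings $\varphi_b$.

Our main results are the following two theorems, proved in Sections 5 and 6.

**Theorem 3.** *Algorithm 1 returns a coloring of cost at most $\alpha\cdot\mathrm{LP}\le\alpha\cdot\mathrm{OPT}$, where $\alpha=\frac54$ for bipartite multigraphs, $\alpha=\frac{19}{12}$ for simple graphs, and $\alpha=\frac{27}{16}$ for general multigraphs.*

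**Theorem 4.** *Algorithm 1 can be implemented to run in deterministic polynomial time.*

## 4 Degree-bounded Partitions

This section proves the rounding lemma. It does not depend on the form of the objective function of MSEC.

**Lemma 5.** *Let $b_1,\dots,b_k$ be positive integers. Let $y^1,\dots,y^k\in\mathbf R^E_{\ge0}$ satisfy $\sum_jy^j=\mathbf 1$ and $y^j(\delta(v))\le b_j$ for all $v$ and $j$. Suppose that*

- *(a) $G$ is bipartite, or*
- *(b) $b_1=1$ and $y^1\in P(G)$.*

*Then, for any costs $c^1,\dots,c^k\in\mathbf R^E$, there is a partition $(E_1,\dots,E_k)$ of $E$ such that*
$$\Delta(E_1)\le b_1,\qquad\Delta(E_j)\le b_j+1\ \ (j\ge2),\qquad \sum_jc^j(E_j)\le\sum_jc^j\cdot y^j.$$

Let $E^*=E\times[k]$. We call $(e,j)$ the *copy* of $e$ in block $j$, and we put $\delta_j(v)=\delta(v)\times\{j\}$. For $z\in\mathbf R^{E^*}$, define $z^j\in\mathbf R^E$ by $z^j(e)=z(e,j)$. If (a) holds, let
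$$Q=\{u\in\mathbf R^E_{\ge0}\mid u(\delta(v))\le b_1\text{ for all }v\in V\}.$$
Otherwise, let $Q=P(G)$.

For $S\subseteq E^*$ and $A\subseteq V\times\{2,\dots,k\}$, let $R(S,A)$ be the polytope of all $z\in\mathbf R^{E^*}_{\ge0}$ such that
$$
\operatorname{supp}z\subseteq S,\qquad\sum_jz^j=\mathbf 1,\qquad z^1\in Q,\qquad z(\delta_j(v))\le b_j\ \ ((v,j)\in A).
$$

**Lemma 6.** *Let $z$ be an extreme point of $R(S,A)$. If $|\operatorname{supp}z\cap\delta_j(v)|\ge b_j+2$ for every $(v,j)\in A$, then $z$ is integral.*

*Proof.* Let $F=\{f\in E^*\mid0<z(f)<1\}$ be the set of fractional copies, and suppose that $F\ne\emptyset$. Put $F_j(v)=F\cap\delta_j(v)$ and
$$
g_j(v)=\sum_{f\in F_j(v)}(1-z(f)),\qquad g(v)=\sum_{j=1}^k g_j(v).
$$
Then $g_j(v)>0$ exactly when $F_j(v)\ne\emptyset$. Copies of value one contribute nothing to this sum, so
$$
g_j(v)=|\operatorname{supp}z\cap\delta_j(v)|-z(\delta_j(v)). \tag{3}
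$$

Consider the space of directions
$$
D=\Big\{d\in\mathbf R^{E^*}\ \Big|\ \operatorname{supp}d\subseteq F,\ \sum_jd^j=0\Big\}.
$$
If an edge has $q>0$ fractional copies, then $q\ge2$ and their values sum to one. Such an edge contributes $q-1$ to $\dim D$, and it contributes $q-1$ to $g(v)$ at each of its two ends. Hence
$$
g(v)\text{ is an integer for every }v,\qquad\dim D=\tfrac12\sum_vg(v). \tag{4}
$$

Define linear functionals $\ell_{v,j}(d)=d(\delta_j(v))$. On $D$, we have $\ell_{v,j}=0$ whenever $F_j(v)=\emptyset$, and
$$
\sum_{j=1}^k\ell_{v,j}=0\qquad(v\in V). \tag{5}
$$
Let $J(v)$ be the set of $j\ge2$ such that $(v,j)\in A$ and $z(\delta_j(v))=b_j$. By (3) and the hypothesis, $g_j(v)$ is an integer of value at least two for every $j\in J(v)$. We distinguish two cases.

**Case 1: (a) holds, or block $1$ has no fractional copy.**

Let $K(v)=J(v)\cup\{1\}$ if $F_1(v)\neq\emptyset$ and $z(\delta_1(v))=b_1$. Otherwise, let $K(v)=J(v)$. Put $\chi(v)=1$ if $1\in K(v)$, and $\chi(v)=0$ otherwise. If $1\in K(v)$, then $g_1(v)$ is a positive integer by (3). Therefore
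$$
\sum_{j\in K(v)}g_j(v)\ \text{ is an integer and is at least }\ 2|K(v)|-\chi(v). \tag{6}
$$

Suppose that $d\in D$ satisfies $\ell_{v,j}(d)=0$ for all $v$ and all $j\in K(v)$. Then $z\pm\varepsilon d\in R(S,A)$ for small $\varepsilon>0$. Here the condition on block $1$ is preserved because either $Q$ is described by degree constraints or $d^1=0$. Since $z$ is extreme, $d=0$. Thus these functionals have rank $\dim D$ on $D$.

Let $\rho(v)$ be the rank of $\{\ell_{v,j}\mid j\in K(v)\}$ on $D$. Let $U$ be the set of vertices incident with a fractional copy. For $v\notin U$, we have $K(v)=\emptyset$ and $\rho(v)=g(v)=0$. For $v\in U$, there are two possibilities.

- Some $j\notin K(v)$ has $F_j(v)\ne\emptyset$. Then $g(v)$ strictly exceeds the sum in (6), and both are integers. Hence
$$g(v)\ge2|K(v)|+1-\chi(v)\ge2\rho(v).$$
- Every fractional copy at $v$ lies in a block of $K(v)$. Then $K(v)\ne\emptyset$, and (5) gives $\rho(v)\le|K(v)|-1$. Hence
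$$g(v)\ge2|K(v)|-1>2\rho(v).$$

Thus $2\rho(v)\le g(v)$ for every $v$. For $v\in U$, equality requires both $1\in K(v)$ and $\rho(v)=|K(v)|$. By (4),
$$
\dim D\le\sum_v\rho(v)\le\tfrac12\sum_vg(v)=\dim D,
$$
so equality holds throughout. It follows that $1\in K(v)$ for every $v\in U$, and that the functionals $\ell_{v,j}$ with $v\in U$ and $j\in K(v)$ are linearly independent on $D$.

As $U\ne\emptyset$, block $1$ has a fractional copy, and so (a) holds. Let $V_1,V_2$ be the two sides of $G$. For every $d\in D$,
$$
\sum_{v\in U\cap V_1}\ell_{v,1}(d)=d^1(E)=\sum_{v\in U\cap V_2}\ell_{v,1}(d).
$$
This contradicts the linear independence.

**Case 2: (a) fails, and the set $F_1=F\cap(E\times\{1\})$ is nonempty.**

Here $b_1=1$ and $Q=P(G)$. The extreme points of $P(G)$ are integral and $z^1$ is not, so there is a vector $u\ne0$ with $z^1\pm u\in P(G)$. This vector vanishes on every edge where $z^1$ is integral. Moreover, $u(\delta(v))=0$ whenever $z^1(\delta(v))=1$.

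Let $D'$ be the space of all $d\in D$ such that $d^1$ is a multiple of $u$. It is obtained from $D$ by imposing $|F_1|-1$ linear equations. By (4),
$$
\dim D'\ge\dim D-|F_1|+1=1+\tfrac12\sum_v\big(g(v)-|F_1(v)|\big). \tag{7}
$$

Let $\rho'(v)$ be the rank of $\{\ell_{v,j}\mid j\in J(v)\}$ on $D'$. We claim that
$$
2\rho'(v)\le g(v)-|F_1(v)|. \tag{8}
$$
Put $\lambda=z(F_1(v))\in[0,1]$ and $\eta=\sum_{j\ge2,\ j\notin J(v)}g_j(v)\ge0$. Since $g_1(v)=|F_1(v)|-\lambda$, we have
$$
g(v)-|F_1(v)|=\sum_{j\in J(v)}g_j(v)+(\eta-\lambda).
$$
The left side is an integer. The sum over $J(v)$ is an integer and is at least $2|J(v)|$. Hence $\eta-\lambda$ is an integer, and it is at least $-1$. If $\eta-\lambda\ge0$, then (8) follows.

Otherwise $\eta=0$ and $\lambda=1$. From $\lambda=1$ we get $u(\delta(v))=0$, so $\ell_{v,1}$ vanishes on $D'$. From $\eta=0$ we see that every fractional copy at $v$ outside block $1$ lies in a block of $J(v)$. Such a copy exists, because $F_1(v)\neq\emptyset$ and no edge has exactly one fractional copy. Thus $J(v)\neq\emptyset$, and (5) gives $\rho'(v)\le|J(v)|-1$. Since $g(v)-|F_1(v)|\ge2|J(v)|-1$, we again obtain (8).

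By (7) and (8), we have $\sum_v\rho'(v)<\dim D'$. So some nonzero $d\in D'$ satisfies $\ell_{v,j}(d)=0$ for all $v$ and all $j\in J(v)$. For small $\varepsilon>0$, the vectors $z^1\pm\varepsilon d^1$ lie on the segment between $z^1-u$ and $z^1+u$. Therefore $z\pm\varepsilon d\in R(S,A)$, which contradicts the extremality of $z$. ∎

*Proof of Lemma 5.* Start with $S=E^*$ and $A=V\times\{2,\dots,k\}$. The given vectors form a point of $R(S,A)$. Repeat the following steps.

1. Find an extreme point $z$ of $R(S,A)$ that minimizes $\sum_jc^j\cdot z^j$, and set $S\leftarrow\operatorname{supp}z$.
2. If some $(v,j)\in A$ satisfies $|S\cap\delta_j(v)|\le b_j+1$, delete it from $A$ and return to step 1. Otherwise, stop.

Each point $z$ remains feasible in the next iteration, so the cost never increases. The procedure stops after at most $k|V|+1$ iterations. By Lemma 6, the final $z$ is integral, and the sets $E_j=\{e\mid z(e,j)=1\}$ partition $E$.

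We have $\Delta(E_1)\le b_1$ because $z^1\in Q$. Let $j\ge2$. If $(v,j)$ remains in $A$, then $v$ has degree at most $b_j$ in $E_j$. If $(v,j)$ was deleted, then this degree is at most $b_j+1$, because $S$ only shrinks. ∎

**Remark 1.** Lemma 5 fails if two blocks are required to be exact, even for bipartite graphs. Take a $4$-cycle with edges $e_1,e_2,e_3,e_4$ in this order, and attach a pendant edge $e_5$ to the common end of $e_2$ and $e_3$. Let $k=3$ and $b_1=b_2=b_3=1$. Give value $\frac12$ and cost $-1$ to the seven copies
$$(e_1,1),\ (e_2,1),\ (e_5,1),\ (e_5,2),\ (e_3,2),\ (e_4,2),\ (e_1,2).$$
Give value $\frac12$ to $(e_2,3)$, $(e_3,3)$, and $(e_4,3)$. All other values and costs are zero. This point is feasible and has cost $-\frac72$. A partition in which $E_1$ and $E_2$ are matchings cannot use two cyclically consecutive copies among the seven, so its cost is at least $-3$.

## 5 Correctness

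We first bound the cost obtained from one block sequence.

**Lemma 7.** *Every block sequence $b$ has an admissible partition, and the resulting coloring $\varphi_b$ has cost at most $\sum_t\mu^b(t)W_t$.*

*Proof.* Put $y^j=\sum_{t=s_{j-1}+1}^{s_j}x^t$ and $c^j=\mu_jw$ for $j\in[k]$. Then $\sum_jy^j=\mathbf 1$ and $y^j(\delta(v))\le b_j$. In the two nonbipartite versions, $b_1=1$ and $y^1=x^1\in P(G)$. Hence Lemma 5 applies. Since $\sum_jc^j\cdot y^j=\sum_t\mu^b(t)W_t$, it gives a partition satisfying (2).

The palettes are disjoint, so $\varphi_b$ is a coloring. A uniformly random bijection between the $p_j$ matchings of $E_j$ and the colors of palette $j$ has expected cost $\mu_jw(E_j)$. Ordering the matchings by weight gives the cheapest bijection. The bound now follows from (2). ∎

**Lemma 8.** *Let $f$ and $h$ be real sequences with $\sum_{t\le T}f(t)\le\sum_{t\le T}h(t)$ for every $T\ge1$. Then $\sum_tf(t)W_t\le\sum_th(t)W_t$.*

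*Proof.* Multiply the inequality for $T$ by $W_T-W_{T+1}$, which is nonnegative by Observation 2, and sum over $T\in[m]$. ∎

*Proof of Theorem 3.* Put $M(t)=\sum_{b\in\mathcal B}\mu^b(t)$. By Lemma 7, the output has cost at most $\frac1{|\mathcal B|}\sum_tM(t)W_t$. By Lemma 8, it therefore suffices to prove that
$$
\sum_{t\le T}M(t)\le\alpha\,|\mathcal B|\,\frac{T(T+1)}2\qquad\text{for every }T\ge1. \tag{9}
$$
In each table below, the row of a sequence $b$ lists the values $\mu^b(t)$.

**Bipartite multigraphs.** Put $X(T)=\sum_{t\le T}(M(t)-5t)$. With $\alpha=\frac54$ and $|\mathcal B|=4$, inequality (9) says that $X(T)\le0$.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $(1,2,4,\dots)$ | 1 | 3 | 3 | 7 | 7 | 7 | 7 | 12 | 12 | 12 | 12 |
| $(1,3,3,3,4,\dots)$ | 1 | 3.5 | 3.5 | 3.5 | 7.5 | 7.5 | 7.5 | 11.5 | 11.5 | 11.5 | 16 |
| $(2,3,3,4,\dots)$ | 1.5 | 1.5 | 4.5 | 4.5 | 4.5 | 8.5 | 8.5 | 8.5 | 13 | 13 | 13 |
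| $(2,3,4,\dots)$ | 1.5 | 1.5 | 4.5 | 4.5 | 4.5 | 9 | 9 | 9 | 9 | 14 | 14 |
| $M(t)$ | 5 | 9.5 | 15.5 | 19.5 | 23.5 | 32 | 32 | 41 | 45.5 | 50.5 | 55 |
| $X(t)$ | 0 | −0.5 | 0 | −0.5 | −2 | 0 | −3 | −2 | −1.5 | −1 | −1 |

In all four sequences, the block containing slot $11$ and all later blocks have four slots and five colors. The blocks containing slot $11$ end at $11$, $14$, $12$, and $13$, respectively. So for each $t\ge11$, exactly one sequence enters a new block at slot $t+1$, and its average color increases by five. Thus $M(t)=5t$ and $X(t)=-1$ for all $t\ge11$. This proves (9).

**Simple graphs.** Put $X(T)=\sum_{t\le T}(M(t)-3t)$. With $\alpha=\frac{19}{12}$ and $|\mathcal B|=2$, inequality (9) says that $X(T)\le T(T+1)/12$.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $(1,2,4,\dots)$ | 1 | 3.5 | 3.5 | 8.5 | 8.5 | 8.5 | 8.5 | 14.5 |
| $(1,3,4,\dots)$ | 1 | 4 | 4 | 4 | 9.5 | 9.5 | 9.5 | 9.5 |
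| $M(t)$ | 2 | 7.5 | 7.5 | 12.5 | 18 | 18 | 18 | 24 |
| $X(t)$ | −1 | 0.5 | −1 | −0.5 | 2.5 | 2.5 | −0.5 | −0.5 |

The inequality holds for $T\le4$ by the table. Every slot $t\ge5$ lies in a block with four slots and six colors, so $M(t+4)=M(t)+12$ for $t\ge5$. Since $X(8)=X(4)$, the sequence $X$ has period four from $T=4$ on. Hence $X(T)\le\frac52\le T(T+1)/12$ for all $T\ge5$.

**General multigraphs.** Put $X(T)=\sum_{t\le T}(M(t)-5t)$. With $\alpha=\frac{27}{16}$ and $|\mathcal B|=3$, inequality (9) says that $X(T)\le T(T+1)/32$. Blocks of $2$, $4$, and $6$ slots have $4$, $7$, and $10$ colors, respectively.

| $t$ | 1 | 2, 3 | 4, 5 | 6, 7 | 8, 9 | 10, 11 | 12, 13 |
|---|---|---|---|---|---|---|---|
| $(1,2,4,4,6,\dots)$ | 1 | 3.5 | 9 | 9 | 16 | 16 | 24.5 |
| $(1,2,4,6,\dots)$ | 1 | 3.5 | 9 | 9 | 17.5 | 17.5 | 17.5 |
| $(1,4,4,6,\dots)$ | 1 | 5 | 5 | 12 | 12 | 20.5 | 20.5 |
| $M(t)$ | 3 | 12 | 23 | 30 | 45.5 | 54 | 62.5 |
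| $X(t)$ | −2 | 0, −3 | 0, −2 | −2, −7 | −1.5, −1 | 3, 2 | 4.5, 2 |

We have $X(T)\le0$ for $T\le9$, and $X(T)\le3<\frac{110}{32}$ for $T=10,11$. The blocks containing slot $12$ end at $17$, $13$, and $15$, respectively. They and all later blocks have six slots and ten colors. Hence $M(t+2)=M(t)+10$ for $t\ge12$, and $X$ alternates between $4.5$ and $2$ from $T=12$ on. Since $4.5<\frac{12\cdot13}{32}$, inequality (9) holds for all $T$. ∎

## 6 Time Complexity

*Proof of Theorem 4.* Linear functions can be optimized over $P(G)$ in polynomial time (Edmonds [4]). By the equivalence of optimization and separation [7], $P(G)$ has a polynomial-time separation oracle. Program (1) and the polytopes $R(S,A)$ involve only polynomially many explicit constraints in addition to membership in $P(G)$. So the ellipsoid method finds their optimal extreme points in polynomial time [7].

There are at most four block sequences, and each has $k\le m$. For each of them, the procedure in the proof of Lemma 5 solves at most $k|V|+1$ linear programs. The remaining work consists of the colorings of Theorem 1 and sorting. ∎

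**Remark 2.** For bipartite $G$, the polytope $P(G)$ is described by nonnegativity and the degree constraints. In this case all the linear programs have polynomial size.

## 7 Graphs of Large Average Degree

When the average color of an optimal solution is large, blocks of growing length give a ratio close to one.

**Theorem 9.** *For a simple graph or a bipartite multigraph, one can find in polynomial time a coloring of cost at most*
$$\mathrm{LP}+30\,w(E)^{2/3}\,\mathrm{LP}^{1/3}.$$
*For unit weights and average degree $d$, this cost is at most $\big(1+30\,(2/(d+1))^{2/3}\big)\,\mathrm{OPT}$.*

*Proof.* Run Algorithm 1 with the single block sequence $b$ given by $s_j=j^3$. Then $b_1=1$, $b_j\le3j^2$, and $p_j\le b_j+2$. Let $\tau_j=s_{j-1}+(b_j+1)/2$ be the average slot of block $j$. The definition of $\mu_j$ gives $\mu_j\le\tau_j+2j$.

Let $T$ lie in block $j$, so that $j=\lceil T^{1/3}\rceil\le2T^{1/3}$. The sum of $\tau_i-t$ over all slots $t$ of a block $i$ is zero. Over the slots $t\le T$ of block $j$, it equals $(T-s_{j-1})(s_j-T)/2\le b_j^2/8$. Therefore
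$$
\sum_{t\le T}(\mu^b(t)-t)\le\tfrac98j^4+2jT\le22\,T^{4/3}\le30\sum_{t\le T}t^{1/3},
$$
where the last step uses $\sum_{t\le T}t^{1/3}\ge\frac34T^{4/3}$. By Lemmas 7 and 8 and Hölder's inequality, the cost is at most
$$
\mathrm{LP}+30\sum_tt^{1/3}W_t\le\mathrm{LP}+30\,w(E)^{2/3}\,\mathrm{LP}^{1/3}.
$$

Now suppose that all weights are one. The edges at a vertex have distinct colors, so convexity gives
$$
\mathrm{OPT}\ge\frac12\sum_v\frac{|\delta(v)|\,(|\delta(v)|+1)}2\ge\frac{m(d+1)}2.
$$
Together with $w(E)=m$ and $\mathrm{LP}\le\mathrm{OPT}$, this proves the second statement. ∎
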